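# Infinitely many solutions of a boundary Yamabe problem without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prescribe the scalar curvature $K$ and the boundary mean curvature $H$ on the ball $\mathbb B^N$, $N\ge5$. For $K<0$, Battaglia, Pu and Vaira found infinitely many solutions when the data are radial and have a sphere of critical points. We obtain infinitely many solutions with no symmetry, under a $C^2$-open condition at one boundary point. We also extend the radial theorem.

## 1. Results

We study
$$-\tfrac{4(N-1)}{N-2}\Delta u=Ku^{\frac{N+2}{N-2}},\ u>0\ \text{ in }\mathbb B^N,\qquad \tfrac2{N-2}\partial_\nu u+u=Hu^{\frac N{N-2}}\ \text{ on }\mathbb S^{N-1}.\tag{1}$$
A Möbius map transports (1) to $\Omega=\mathbb R^N_+$. Put $n=N-2$.

Call a pair of numbers $(K,H)$ *admissible* if $K>0$, or if $K\le0$ and $\sqrt{N(N-1)}\,H>\sqrt{|K|}$. For $K<0$ this is the condition $\mathfrak D>1$ of [BPV]. With $\kappa=K/(N(N-1))$, an admissible pair has the *bubble*
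$$U(y)=\Big(\frac2{|y+He_N|^2+\kappa}\Big)^{n/2},\qquad y\in\overline\Omega .$$
The metric $U^{4/n}|dy|^2$ is that of a geodesic ball in a space form. Its energy $e(K,H)=\frac n4\big(\kappa\,\mathrm{Vol}+\frac H{N-1}\mathrm{Area}\big)$ is smooth and has negative partial derivatives. At boundary points with admissible data put $\varphi(x)=e(K(x),H(x))$.

### Previous results

For $K<0$ and $N\ge5$, Battaglia, Pu and Vaira [BPV] prove that (1) has infinitely many solutions under these hypotheses:

- On $\Omega$, the curvatures depend only on $|y|$.
- They are admissible and critical at $|y|=r_0$, with flatness orders in $[2,N-2)$.
- The curvature of lower order (both, if the orders agree) has a strict local maximum at $r_0$.

Their Remark 2 asks whether rotational invariance can be relaxed. The case $K=0$ is due to Wang and Zhao [WZ]. Other existence results with $K<0$ and $\mathfrak D>1$ concern dimension three [CMR], nearly constant data [BCP], or a perturbed equation [CPV, CV].

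For the analogous problem on $\mathbb S^N$, infinitely many solutions are known for rotationally invariant [WY, PWW] or periodic [LWX] curvature. Li, Wei and Yang treat non-radial curvatures that are radial to leading order near a critical sphere; see [JP]. Ji and Pu [JP] show that a critical sphere alone does not suffice.

For $K>0$, $H=0$, Ahmedou and Ben Ayed [AB] construct clusters of a fixed number of bubbles under the sign conditions used below, but for subcritical approximations of (1). To my knowledge, no open set of data with infinitely many solutions of (1) itself was known.

### New results

**Theorem 1.** *Let $N\ge5$, $K\in C^2(\overline{\mathbb B^N})$ and $H\in C^2(\mathbb S^{N-1})$. Suppose the data are admissible at $P\in\mathbb S^{N-1}$, and that*

1. *$P$ is a nondegenerate critical point of $\varphi$ and is not a local minimum;*
2. *$\partial_\nu K(P)>0$.*

*Then for every large $k$, problem (1) has a solution equal to $1+o(1)$ times a sum of $k$ bubbles, centred within distance $O(k^{-\frac{N-2}{N-4}})$ of $P$. The volumes of these metrics tend to infinity, so (1) has infinitely many solutions.*

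The hypotheses are open in $C^2$. In particular, fix any $K<0$ with $\partial_\nu K>0$ on the sphere, and apply the theorem at a maximum of $\varphi$. It follows that (1) has infinitely many solutions for an **open and dense** set of functions $H$ with $\mathfrak D>1$. One example is $K=|x|^2-2$, $H=2+x_1$.

Neither sign condition can be dropped. For $K=x_1-2$, $H=1$, the function $\varphi$ has a nondegenerate minimum where $\partial_\nu K>0$ and a nondegenerate maximum where $\partial_\nu K<0$. Yet there is no solution, by the Kazdan–Warner identity $\int (X\cdot\nabla K)u^{2N/n}=0$ for the conformal field $X=(1+|x|^2)e_1-2x_1x$.

The radial data of [BPV] have $\partial_\nu K=0$, so Theorem 1 does not cover them. The next result does.

**Theorem 2.** *Let $N\ge4$ and $0<m<N-2$. On $\overline\Omega$, let $K,H$ be bounded functions of $r=|y|$ such that, as $r\to r_0>0$,*
$$K=K_0-(K_1+o(1))|r-r_0|^m,\qquad H=H_0-(H_1+o(1))|r-r_0|^m .$$
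*Let $(K_0,H_0)$ be admissible, with bubble $U$, and put*
$$g(t)=\frac{K_1}{2N}\int_\Omega|y_1+t|^mU^{2N/n}+H_1\int_{\partial\Omega}|y_1+t|^mU^{2(N-1)/n}.$$
*If $g(0)>0$ and $g$ is not constant, there are infinitely many non-radial positive finite-energy solutions.*

The theorem of [BPV] follows from the case $N\ge5$, $m\ge2$, $K_0<0$, with $K_1,H_1\ge0$ not both zero.

Using $k$ as the large parameter is the idea of Wei and Yan [WY], and local Pohozaev identities are used as in [PWW]. The configuration in Theorem 1 is a short open chain of bubbles of very unequal sizes. Section 2 gives a reduction that is uniform in $k$, and Section 3 proves Theorem 2. Sections 4–6 prove Theorem 1.

## 2. A reduction uniform in the number of bubbles

Here $n\ge2$. Let $\mu$ be the sum of the Lebesgue measures on $\Omega$ and $\partial\Omega$. Set
$$(p,c)=\Big(1+\frac4n,\frac{nK}{4(N-1)}\Big)\text{ in }\Omega,\qquad (p,c)=\Big(1+\frac2n,\frac{nH}2\Big)\text{ on }\partial\Omega .$$
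Solutions are the positive critical points of
$$J(u)=\frac12\|u\|^2-\int\frac{c\,u_+^{p+1}}{p+1}\,d\mu\quad\text{on }\mathcal H=D^{1,2}(\Omega),\qquad\|u\|=\|\nabla u\|_2 .$$
Let $\mathcal Gf$ be the Neumann potential of $f\,d\mu$; its kernel is comparable to $|y-z|^{-n}$. All balls are intersected with $\overline\Omega$.

Fix admissible constant data, with coefficient $c_0$, functional $J_0$ and bubble $U$. The kernel of $J_0''(U)$ is spanned by
$$Z_0=-y\cdot\nabla U-\tfrac n2U,\qquad Z_a=\partial_aU\quad(1\le a<N).$$
This is known (see [CPV] for $K<0$), and we recall the proof. If $Z$ is in the kernel, then $f=Z/U$ solves $\Delta f+N\kappa f=0$, $\partial_\nu f=Hf$ on the geodesic ball. Write its metric as $dr^2+s(r)^2d\theta^2$, so that $H=s'/s$ on the boundary, and separate variables. In degree $0$ the radial factor $s'$ violates the boundary condition. In degree $1$ the factor $s$ satisfies it. In higher degrees the logarithmic derivative exceeds $s'/s$, by Sturm comparison.

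Fix a nonzero $0\le\chi\in C_c^\infty(\Omega\cap B(0,1))$ invariant under $O(N-1)$. Let $\Xi_a$ be the multiples of $\chi Z_a$ with $\int\Xi_aZ_b=\delta_{ab}$.

For each $k$ take centres $x_i\in\partial\Omega$, scales $\delta_i>0$ ($1\le i\le k$), and a number $\tau=\tau_k\to0$. Let $U^i$ be a translate and dilate of the bubble of a constant coefficient $c_i$. Put
$$S_if=\delta_i^{-n/2}f\Big(\frac{\cdot-x_i}{\delta_i}\Big),\quad U_i=S_iU^i,\quad W=\sum U_i,\quad \ell_{ia}(u)=\int\Xi_a\,S_i^{-1}u,$$
$$\varepsilon_{ij}=\frac{(\delta_i\delta_j)^{n/2}}{|x_i-x_j|^n},\quad r_i=\tau^{-1/n}\delta_i,\quad \widehat W_i=\frac{\delta_i^{n/2}}{(r_i+|y-x_i|)^n},\quad\widehat W=\sum\widehat W_i .$$
All estimates are uniform in the indices, in $y$ and in the configuration, as $k\to\infty$. Assume:

- **(H0)** $c$ is bounded, $c(x_i+\delta_i\cdot)\to c_0$ locally uniformly, $c_i\to c_0$, $U^i/U\to1$ uniformly, and $\int\Xi_a(U^i-U)=0$.
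- **(H1)** The balls $B(x_i,2r_i)$ are disjoint, $\sum_{j\ne i}\delta_j/|x_i-x_j|=o(1)$, and $\sum_{j\ne i}\varepsilon_{ij}=o(\tau)$.
- **(H2)** $\mathcal G(|c-c_i|U_i^p)=o(\widehat W_i)$.

**Proposition 3.** *For large $k$ there are $u\in\mathcal H$ and numbers $\gamma_{ia}$ with*
$$J'(u)=\sum\gamma_{ia}\ell_{ia},\qquad\ell_{ia}(u)=\int\Xi_aU,\qquad u-W=o(\widehat W).$$
*In particular $u=(1+o(1))W>0$. The solution is unique among those with $\sup|u-W|/\widehat W$ below a fixed constant, and it depends continuously on the parameters. On $\mathcal H_0=\bigcap\ker\ell_{ia}$, the form $J''(u)$ has a uniformly bounded inverse.*

*Proof.* **Potential estimates.** Let $V=W^{p-1}$, and let $O_L$ be the complement of $\bigcup B(x_i,L\delta_i)$. We have $\widehat W_i\asymp\min(\tau\delta_i^{-n/2},U_i)$. On $B(x_i,r_i)$, (H1) gives $\widehat W\asymp\tau\delta_i^{-n/2}$ and $W-U_i=o(\widehat W)$. On $O_L$ we have $\tau W\lesssim(L^{-n}+\tau)\widehat W$.

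If $x_i$ is the centre nearest to $y$, then $\sum_{j\ne i}\delta_j/|y-x_j|=o(1)$. Put $\rho_j=\delta_j+|y-x_j|$. Subadditivity and Cauchy–Schwarz give
$$W^{2/n}\lesssim\sum\delta_j\rho_j^{-2},\qquad W^{4/n}\lesssim\sum\delta_j\rho_j^{-3}.$$
In the resulting bound for $V$, the $j$-th term has potential $\lesssim\delta_j/\rho_j$. Its restriction to $O_L$ has potential $\lesssim\delta_j/(L\delta_j+|y-x_j|)$. Hence
$$\|\mathcal GV\|_\infty\lesssim1,\qquad\|\mathcal G(V1_{O_L})\|_\infty\lesssim L^{-1}+o(1)\quad(L\ge1).\tag2$$
For any $V'\ge0$ we have the standard Kato-class bounds
$$\mathcal G(V'\widehat W)\lesssim\|\mathcal GV'\|_\infty\widehat W,\qquad\int V'f^2d\mu\le\|\mathcal GV'\|_\infty\|f\|^2.\tag3$$
The first follows from $|y-z|^{-n}\widehat W_i(z)\lesssim\widehat W_i(y)(|y-z|^{-n}+|z-x_i|^{-n})$. The second is Schur's test.

**Linear theory.** Let $\|\psi\|_*=\sup|\psi|/\widehat W$. We claim that if $\psi=\mathcal G(pcV\psi)+f+\sum\gamma_{ia}S_i\mathcal G\Xi_a$, then
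$$\|\psi\|_*+\tau^{-1}\max|\gamma_{ia}|\lesssim\|f\|_*+\tau^{-1}\max|\ell_{ia}(\psi)|.\tag4$$
Otherwise, along a sequence the left side is $1$ and the right side tends to $0$. Split $V$ between $O_{L'}$ and its complement. By (2) and (3),
$$|\psi|/\widehat W\lesssim1/L'+C(L')L^{-n}+o(1)\quad\text{on }O_L.\tag5$$
For any choice $i=i_k$, a subsequence of $\tau^{-1}S_i^{-1}\psi$ converges locally uniformly. The limit satisfies $J_0''(U)\psi_\infty=\sum\gamma_a\Xi_a$ and $\int\Xi_a\psi_\infty=0$, and it vanishes at infinity by (5). Iterating its Green representation gives $\psi_\infty=O(|y|^{-n})$, so $\psi_\infty\in\mathcal H$. Testing with $Z_b$ gives $\gamma_b=0$, and then $\psi_\infty=0$. With (5), this contradicts the normalization.

For fixed $k$ the operator $\mathcal G(pcV\cdot)$ is compact. So (4) also gives solvability for prescribed $f$ and $\ell_{ia}(\psi)$.

**Nonlinear problem.** The quantity $W^p-\sum U_j^p$ is $o(V\widehat W)$ on the balls $B(x_i,r_i)$ and $O(V\widehat W)$ elsewhere. By (2), (3) and (H2), $\|\mathcal G(cW^p)-W\|_*=o(1)$. Also $\ell_{ia}(W)-\int\Xi_aU=o(\tau)$. On a small ball $\|\psi\|_*\le\eta_0$, the map
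$$\psi\mapsto\mathcal G\big(c[(W+\psi)^p-W^p-pV\psi]\big)$$
has Lipschitz constant $O(\eta_0)$, by (3). The contraction principle now applies.

Finally, $J''(u)$ on $\mathcal H_0$ is the identity minus a compact self-adjoint operator. An eigenfunction with eigenvalue $o(1)$ has finite $*$-norm, by elliptic regularity on $\mathbb B^N$. It solves the linear problem with $\|f\|_*=o(\|\psi\|_*)$, contradicting (4). ∎

## 3. Proof of Theorem 2

Let $(s,t)$ range over a compact subset of $(0,\infty)\times\mathbb R$. Take
$$\delta_i=\delta=sk^{-n/(n-m)},\qquad U^i=U,\qquad\tau=\delta^m\log k,$$
and let the $x_i$ form a regular $k$-gon about $0$ with $x_1=(r_0+t\delta)e_1$. Then $\sum_j\varepsilon_{1j}=(C+o(1))s^{n-m}\delta^m$ with $C>0$, and (H0), (H1) hold.

Since $|c-c_0|\lesssim\min(1,\rho_i^m)$, the potential in (H2) is both $O(\delta^m\delta^{-n/2})$ and $O(\delta^{\min(m,1/2)}U_i)$. So (H2) holds. By uniqueness, $u$ has the symmetries of the polygon, and it suffices to solve $\gamma_{10}=\gamma_{11}=0$.

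Let $\eta$ be a radial cutoff at a radius $R\asymp\delta^{-m/n}$, a small fraction of $|x_2-x_1|/\delta$. Put $\tilde u=S_1^{-1}u$ and $\psi=\tilde u-U$. On the support of $\eta$ we have $\tilde u\asymp U$ and $|\psi|\lesssim\tau$. Testing with $\eta Z_a$ gives
$$\gamma_{1a}=-\int_\Omega\psi(2\nabla\eta\cdot\nabla Z_a+Z_a\Delta\eta)-\int\big(c(x_1+\delta y)-c_0\big)\tilde u^p\eta Z_a\,d\mu+O(\tau^2R^{n-1}).$$
The last term is $o(\delta^m)$.

Where $\nabla\eta\ne0$, we have $\psi=h+o(R^{-n})$. Here $h$ is harmonic in the ball, has zero Neumann data, and satisfies $h(0)=2^{n/2}\sum_j\varepsilon_{1j}$. Moreover $Z_0\sim\frac n22^{n/2}|y|^{-n}$ and $Z_1=O(|y|^{-n-1})$. Green's formula and dominated convergence give, with constants $C_1,C_2>0$,
$$\delta^{-m}\gamma_{10}=C_1\big(mg(t)-tg'(t)\big)-C_2s^{n-m}+o(1),\qquad\delta^{-m}\gamma_{11}=-C_1g'(t)+o(1).$$

The function $g$ is even and nonconstant. It is analytic, as one sees by moving the translation onto $U$. So for small $t_0>0$ we have $g'(t_0)g'(-t_0)<0$, and $mg-tg'>0$ on $[-t_0,t_0]$. For $s_0$ small, the Poincaré–Miranda theorem on $[s_0,1/s_0]\times[-t_0,t_0]$ gives a zero for every large $k$. The solution has $k$ peaks and is not radial. ∎

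## 4. The energy of a chain

From now on $n\ge3$, the hypotheses of Theorem 1 hold, and $P$ corresponds to $0\in\partial\Omega$. The functions $(1+|y|)^j\nabla^jc$ are bounded for $j\le2$. Let $U$ be the bubble of $c_0=c(0)$.

For small $x\in\partial\Omega$, the implicit function theorem gives a translate and dilate $U^x$ of the bubble of $c(x)$ with $\int\Xi_a(U^x-U)=0$. Put $Y_v=\partial_vU^x|_{x=0}$ and $Q=-D^2\varphi(0)$. Differentiation gives
$$\begin{gathered}\nabla\varphi(x)\cdot v=-\int v\cdot\nabla c(x)\frac{(U^x)^{p+1}}{p+1}d\mu,\qquad J_0''(U)[Y_v,f]=\int v\cdot\nabla c(0)\,U^pf\,d\mu,\\ Qv\cdot v=\int D^2c(0)[v,v]\frac{U^{p+1}}{p+1}d\mu+J_0''(U)[Y_v,Y_v].\end{gathered}\tag6$$

Set
$$\tau=k^{-n/(n-2)},\qquad m_i=\min(i,k+1-i),\qquad w_i=\tau m_i .$$
Then $(k\tau)^n=\tau^2$, $\sum w_i^{n-1}\asymp\tau$ and $\sum w_i^n\asymp k\tau^2$.

Given a unit vector $\omega\in\partial\Omega$, write $\xi_i=x_i\cdot\omega$ and $d_l=\xi_{l+1}-\xi_l$. Call $(x,\delta)$ a *$\Lambda$-chain* if
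$$\delta_i/w_i^n,\ \ d_l/w_l^{n-1}\in[\Lambda^{-1},\Lambda],\qquad|x_{l+1}-x_l|\le2d_l,\qquad|x_i|\le\Lambda\tau .$$
For a sequence $v$, its *slope* is $v'_l=(v_{l+1}-v_l)/d_l$.

Fix $\Lambda$. Concavity of $i\mapsto w_i$ gives, for $i<j$ and $i\le l\le j$,
$$\xi_j-\xi_i\gtrsim(j-i)w_l^{n-1},\qquad\varepsilon_{ij}\lesssim(j-i)^{-n}\min(w_i,w_j)^n\le(j-i)^{-n}w_l^n.\tag7$$
Take $U^i=U^{x_i}$, so that (H0) holds. We have $r_i=o(w_i^{n-1})$, and the two sums in (H1) are $O(k\tau\log k)$ and $O(\tau^2)$. Since $|c-c(x_i)|\lesssim|y-x_i|^{3/4}$, the potential in (H2) is $\lesssim\tau^{3/2}U_i=o(\widehat W_i)$. So Proposition 3 applies.

Define $F(x,\delta)=J(u)$ and
$$E=\sum_{i<j}\varepsilon_{ij},\qquad F_0=-\frac12\sum Qx_i\cdot x_i+b_1\sum\delta_i-b_2E,\qquad\mathcal R=F-F_0 .$$
Here $b_2=2^{n-1}n|\mathbb S^{N-1}|$ and $b_1=-\partial_Nc(0)\int_\Omega y_NU^{p+1}/(p+1)$. The hypothesis $\partial_\nu K(P)>0$ says that $b_1>0$.

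**Proposition 4.** *$F$ is $C^2$, and its critical points give solutions of (1). For $v\in(\partial\Omega)^k$ and $\sigma\in\mathbb R$:*

*(a) $\partial_{\delta_i}\mathcal R=o(1)$.*

*(b) $\sum v_i\cdot\nabla_{x_i}\mathcal R=o\big(\tau\sum|v_i|+\sum w_l|v_{l+1}-v_l|\big)$.*

*(c) $\frac{d^2}{dt^2}\big|_{0}\mathcal R\big((1+t\sigma)(x+tv),(1+t\sigma)\delta\big)=o(\mathcal N^2)$, where*
$$\mathcal N^2=\sum|v_i|^2+\sum w_l^n|v_l'|^2+k\tau^2\sigma^2 .$$

*Proof.* **Estimates for $u$.** Let $B_i=B(x_i,R_i)$, where $R_i\asymp w_i^{n-1}$ is a tenth of the smallest adjacent gap. Let $O$ be the complement of $\bigcup B_i$. Let $\Pi_l$ be the slab where $y\cdot\omega$ lies in the middle third of $[\xi_l,\xi_{l+1}]$. Put
$$\Gamma_j=(2\delta_j)^{n/2}|y-x_j|^{-n},\qquad u_0=\sum\Gamma_j,\qquad\rho=\min_j|y-x_j|.$$
By Proposition 3 and (7),
$$u\asymp U_i,\qquad u=U_i+o(\tau)\delta_i^{-n/2}\qquad\text{on }B_i.\tag8$$
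Outside $\bigcup\frac12B_i$ we have $u=(1+o(1))u_0$ and $u^{2/n}=o(1/\rho)$. Elliptic estimates on $B(y,\rho/2)$ then give $|\nabla(u-u_0)|=o(u_0/\rho)$ on $O$.

Let $D=\operatorname{dist}(x_j,\Pi_l)\gtrsim(1+|j-l|)\max(w_j,w_l)^{n-1}$. On $\Pi_l$ we have $|y-x_j|\gtrsim D+|y-x_l|$ and $\rho\gtrsim|y-x_l|$. Therefore
$$\int_{\Pi_l}\frac{\Gamma_j^2}{\rho^2}+\int_{\Pi_l\cap\partial\Omega}\frac{\Gamma_j^2}\rho\lesssim\frac{\delta_j^nd_l}{D^{n+1}}\lesssim\frac{w_l^n}{(1+|j-l|)^n}.$$
Since $n/2>1$, Minkowski's inequality yields
$$\int_{\Pi_l}|\nabla u_0|^2\lesssim w_l^n,\qquad\int_{\Pi_l}|\nabla(u-u_0)|^2+\int_{\Pi_l}u^{p+1}d\mu=o(w_l^n).\tag9$$
On $O$ we have $u\lesssim\sum\delta_j^{n/2}\max(R_j,|y-x_j|)^{-n}$, a function of squared $\mathcal H$-norm $O(k\tau^2)$. So (2) and (3) give
$$\int_Ou^{p+1}d\mu=o(k\tau^2).\tag{10}$$

**Regularity and (a).** Nearby configurations are reached by diffeomorphisms $\Phi$ that are similarities on each $B_i$. The substitution $u\mapsto(\det D\Phi)^{n/2N}u\circ\Phi$ fixes the constraints and turns $J$ into a $C^2$ family of functionals. By the implicit function theorem, $F$ is $C^2$.

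With $\mathcal P=(y-x_i)\cdot\nabla+n/2$, the multiplier rule gives
$$\delta_i\partial_{\delta_i}F=-\sum_a\gamma_{ia}\ell_{ia}(\mathcal Pu),\qquad\partial_{x_i^b}F=-\sum_a\gamma_{ia}\ell_{ia}(\partial_bu).$$
By (8) this system for $(\gamma_{ia})_a$ is invertible. Hence critical points of $F$ give solutions.

The Pohozaev identity on $B_i$ now reads
$$\delta_i\partial_{\delta_i}F=-\int_{B_i}(y-x_i)\cdot\nabla c\,\frac{u^{p+1}}{p+1}d\mu+\int_{\partial B_i\cap\Omega}\Big(\mathcal Pu\,\partial_ru-\frac{R_i}2|\nabla u|^2\Big)+o(w_i^n).$$
The first term is $(b_1+o(1))\delta_i$, since tangential moments of $U^{p+1}$ vanish. In the second, replacing $u$ by $u_0$ costs $o(w_i^n)$. The resulting integral does not depend on the radius and equals $-\frac n2b_2\sum_j\varepsilon_{ij}$. This proves (a).

**Proof of (b).** Let $X$ be a smooth function of $y\cdot\omega$ that passes from $v_l$ to $v_{l+1}$ across $\Pi_l$, with $|DX|\lesssim|v'_l|$ there, and is locally constant elsewhere. Pull back by the dilation and by $y+tX$. The value of $F$ along the path in (c) becomes the critical value, under fixed constraints, of
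$$J^t(f)=\frac12\int M_t\nabla f\cdot\nabla f-\int c\big((1+t\sigma)(y+tX)\big)(1+t\operatorname{div}X)\frac{f_+^{p+1}}{p+1}d\mu .$$
Dots denote $t$-derivatives at $0$. We have $\dot M=(\operatorname{div}X)\mathrm{Id}-DX-DX^T$ and $|\ddot M|\lesssim|DX|^2$.

Integrate the divergence-free tensor $\frac12|\nabla u_0|^2\mathrm{Id}-\nabla u_0\otimes\nabla u_0$ against $DX$ outside small balls about the $x_j$. This gives the first identity below. Differentiating the same identity along the path gives the second:
$$-b_2\dot E=\frac12\int\dot M\nabla u_0\cdot\nabla u_0,\qquad-b_2\ddot E=\frac12\int\ddot M\nabla u_0\cdot\nabla u_0-\|\dot u_0\|^2.\tag{11}$$
Here $\dot u_0=\sum(X-v_j)\cdot\nabla\Gamma_j\in\mathcal H$ satisfies $\langle\dot u_0,f\rangle=-\int\dot M\nabla u_0\cdot\nabla f$. In particular $\|\dot u_0\|\lesssim\mathcal N$.

Take $\sigma=0$ in $\dot F=\dot J(u)$. By (9) and (11), the terms containing $DX$ give $-b_2\dot E+o(\sum w_l^n|v'_l|)$. By (6) and (8), the term $X\cdot\nabla c$ gives $v_i\cdot(\nabla\varphi(x_i)+o(\tau))$ on $B_i$. By (10), it gives $o(\tau)\max|v_i|$ on $O$. Since $\nabla\varphi(x_i)=-Qx_i+o(\tau)$, (b) follows.

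**Proof of (c).** We have $\ddot F=\ddot J(u)-J''(u)[\dot u,\dot u]$, where $\dot u\in\mathcal H_0$ solves, for $f\in\mathcal H_0$,
$$J''(u)[\dot u,f]=-\int\dot M\nabla u\cdot\nabla f+\int\big(c\operatorname{div}X+(X+\sigma y)\cdot\nabla c\big)u^pf\,d\mu.\tag{12}$$
Hardy's inequality in the slices $y\cdot\omega=\text{const}$ gives $\sum R_i^{-2}\int_{2B_i}f^2\lesssim\|f\|^2$. Hence $\sum\|\eta_if\|^2\lesssim\|f\|^2$ for cutoffs $\eta_i$ between $B_i$ and $2B_i$.

The function $\dot u_0$ is harmonic in $2B_i$ with zero Neumann data. So $\sup_{B_i}\dot u_0^2\lesssim R_i^{-n-2}\int_{2B_i}\dot u_0^2$. Also $\int_{B(x_i,r_i)}Vd\mu\lesssim r_i^n=o(R_i^n)$. Using (2) and (3) outside the balls $B(x_i,r_i)$, we get
$$\int V\dot u_0^2\,d\mu+\sum\ell_{ia}(\dot u_0)^2=o(\mathcal N^2).\tag{13}$$

Put $\tilde v_i=v_i+\sigma x_i$, and let $Y_i$ be $S_iY_{\tilde v_i}$ cut off at radius $r_i$. We match the terms of (12) as follows.

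- By (9) and (13), the first term is $J''(u)[\dot u_0,f]+o(\mathcal N)\|f\|$.
- By (6), (8) and the Sobolev and trace inequalities, the integral over $B_i$ is $J''(u)[Y_i,f]+\big(o(|\tilde v_i|)+O(|\sigma|\delta_i)\big)\|\eta_if\|$.
- By Cauchy–Schwarz, (3), (9) and (10), the integral over $O$ is $o(\mathcal N)\|f\|$.

We have $Y_i\in\mathcal H_0$, and by (13) $\dot u_0$ is within $o(\mathcal N)$ of $\mathcal H_0$. Uniform invertibility gives $\dot u=\dot u_0+\sum Y_i+o(\mathcal N)$. Since $\langle\dot u_0,Y_i\rangle=0$,
$$J''(u)[\dot u,\dot u]=\|\dot u_0\|^2+\sum J_0''(U)[Y_{\tilde v_i},Y_{\tilde v_i}]+o(\mathcal N^2).$$
Also, by (8)–(10),
$$\ddot J(u)=\frac12\int\ddot M\nabla u_0\cdot\nabla u_0-\sum_i\Big(\int D^2c(0)[\tilde v_i,\tilde v_i]\frac{U^{p+1}}{p+1}d\mu+2\sigma Qx_i\cdot v_i\Big)+o(\mathcal N^2).$$
Subtracting and using (6) and (11) gives $\ddot F=\ddot F_0+o(\mathcal N^2)$. ∎

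The matrix $Q$ is invertible and has a positive eigenvalue. Since $n\ne2$, we may rescale $F$, $x$ and $\delta$ by positive constants so that **the largest eigenvalue of $Q$ is $1$, $b_1=1/2$ and $b_2=1/n$.** The rest of the proof is finite-dimensional.

## 5. Eliminating the positions

Given a chain and weights $q_{ij}\asymp\varepsilon_{ij}/|x_i-x_j|^2$, define for $v\in\mathbb R^k$ with mean $\bar v$
$$(\mathsf Av)_l=\sum_{i\le l<j}q_{ij}(v_j-v_i),\qquad(\mathsf Tv)_l=-\sum_{i\le l}(v_i-\bar v),\qquad\mathcal C(v)=\sum_{i<j}q_{ij}(v_i-v_j)^2 .$$
Summing $\mathsf Av$ and $\mathsf Tv$ against $v_{l+1}-v_l$ gives $\mathcal C(v)$ and $|v-\bar v|^2$, respectively. Moreover
$$(\mathsf Tv)_l=\sum_jD_{lj}d_jv'_j,\qquad D_{lj}=\frac{\min(l,j)(k-\max(l,j))}k,\qquad\frac{m_lm_j}k\lesssim D_{lj}\le m_l.\tag{14}$$
Thus the *tension* $T=\mathsf T\xi$ satisfies $T_l\asymp w_l$, and $|\xi-\bar\xi|^2\asymp k\tau^2$.

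**Lemma 5.**

*(i) $\mathcal C(v)\asymp\sum w_l^nv_l'^2$ and $\sup|v'_l|\lesssim\sup|(\mathsf Av)_l|/w_l$. The second bound also holds on $\mathbb Z$, with $w\equiv1$ and $v'$ bounded.*

*(ii) Suppose $\mathsf A\xi=T+o(w)$. On mean-zero vectors, the lowest eigenvalue of $\mathcal C$ is $1+o(1)$, with an eigenvector $\xi-\bar\xi+o(\tau)$. The other eigenvalues exceed $1+c_*$ for a fixed $c_*>0$.*

*(iii) If $v'=O(1)$ and $|v-\bar v|^2=o(k\tau^2)$, then $\mathsf Tv=o(w)$.*

*Proof.* (i) Put $z=v'$. Then $d_l(\mathsf Av)_l=(az)_l$ for a symmetric matrix $a$, and by (7)
$$0\le a_{lj}\lesssim(1+|l-j|)^{-n}\min(w_l,w_j)^n .$$
Nearest neighbours alone give $az\cdot z\gtrsim\sum w_l^nz_l^2$. This proves the first claim.

Fix $l_0$ and let $\chi_l=(m_l+M)^{-n/2}(1+|l-l_0|/M)^{-1}$. Then
$$\sum w_l^n\chi_l^2z_l^2\lesssim a(\chi z)\cdot\chi z=\sum\chi_l^2z_l(az)_l-\frac12\sum a_{lj}(\chi_l-\chi_j)^2z_lz_j .$$
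In the variables $w_l^{n/2}\chi_lz_l$, and with $r=|l-j|$, the last sum has kernel
$$\lesssim(1+r)^{-n}\min\{1+r,\ (1+r/M)^{n/2+1}-1\}.$$
The sum of this over $r$ tends to $0$ as $M\to\infty$, because $n>2$. Fix $M$ large and absorb that term. Cauchy–Schwarz then gives the bound for $z_{l_0}$. On $\mathbb Z$, take $m_l=1$.

(ii) Let $v$ be a mean-zero eigenvector with eigenvalue $e\le2$ and $\max|v'|=1$. Then $\mathsf Av=e\mathsf Tv$. By (14), $g_l=(\mathsf Tv)_l/T_l$ is an average of $v'$ whose weights are $\gtrsim1/k$ on the middle third. Hence $\operatorname{osc}g\le(1-c_*)\operatorname{osc}v'$ for a fixed $c_*\in(0,1)$.

For $l\le2k/3$, both $(\mathsf Tv)_l/l$ and $T_l/l\asymp\tau$ have increments $O(\tau/k)$. The other end is symmetric, so $|g_{l+1}-g_l|\lesssim1/k$. A vector $\tilde v$ with slope $eg$ therefore satisfies $\mathsf A\tilde v=eg\,\mathsf A\xi+o(w)=\mathsf Av+o(w)$. By (i), $v'=eg+o(1)$.

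If $e\le1+c_*$, this forces $\operatorname{osc}v'=o(1)$. Then $e=1+o(1)$ and $v=\pm(\xi-\bar\xi)+o(\tau)$. Two such vectors cannot be orthogonal. One exists, because $\mathcal C(\xi)=(1+o(1))|\xi-\bar\xi|^2$.

(iii) The increments of $v$ are $O(\tau/k)$, so $\max|v_i-\bar v|=o(\tau)$. ∎

### The model

Define
$$\mathcal E(\delta)=\min_{\xi_1<\dots<\xi_k}\Big(\frac12|\xi|^2+\frac1nE(\xi,\delta)\Big).$$
By strict convexity the minimizer $\xi(\delta)$ is unique and smooth. It satisfies
$$\bar\xi=0,\qquad|\xi|^2=E,\qquad T_l=\sum_{i\le l<j}f_{ij},\quad\text{where }f_{ij}=\frac{\varepsilon_{ij}}{\xi_j-\xi_i}.\tag{15}$$
The function $\mathcal E$ is homogeneous of degree $\gamma=2n/(n+2)>1$, and $\mathcal E=E/\gamma$. Put
$$G_0(\delta)=\max_{\lambda>0}\big(\tfrac12\lambda|\delta|_1-\lambda^\gamma\mathcal E(\delta)\big),\qquad|\delta|_1=\sum|\delta_i|,$$
and let $\lambda_0(\delta)$ be the maximizer.

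For constants $\theta,\Theta,I$ to be fixed in Section 6, let
$$\mathfrak B=\{\delta:\ \theta w_i^n\le\delta_i\le\Theta(w_i+I\tau)^n\}.$$
Let $\mathfrak S$ be the unit sphere of $\ker(Q-1)$.

**Proposition 6.** *For large $k$ there is a $C^1$ function $G$ on $\mathfrak S\times\mathfrak B$ with*
$$\delta\cdot\nabla_\delta G=0,\qquad\partial_{\delta_i}G=\partial_{\delta_i}G_0+o(1),$$
*whose critical points give chains that are critical for $F$. Moreover, the pairs $(\xi(\delta),\delta)$, $\delta\in\mathfrak B$, are chains with a uniform constant.*

*Proof.* Let $s_i=(2i-k-1)/k$ and $Z=\sum s_ix_i$. For $\omega\in\mathfrak S$, let $\pi_\omega$ be the projection onto $\ker(Q-1)\cap\omega^\perp$. For $t\in[0,1]$ and $\delta\in\mathfrak B$, consider critical points of
$$(x,\lambda)\mapsto(F_0+t\mathcal R)(x,\lambda\delta)+\frac1{2k}|\pi_\omega Z|^2\tag{16}$$
for which $(x,\lambda\delta)$ is a $\Lambda'$-chain in direction $\omega$. Here $\Lambda'$ is arbitrary but fixed.

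**Step 1: the chain is almost straight.** Apply Proposition 4(b) to constant $v$ to get $\bar x=o(\tau)$. Then apply it to $v$ constant on the shorter of $\{i\le l\}$ and $\{i>l\}$, and zero elsewhere. With $q_{ij}=\varepsilon_{ij}/|x_i-x_j|^2$, this gives
$$\mathsf Ax=Q\mathsf Tx-k^{-1}(\mathsf Ts)\pi_\omega Z+o(w).\tag{17}$$
The $\omega$-component is the hypothesis of Lemma 5(ii).

Complete $\omega$ to an orthonormal eigenbasis of $Q$, with further eigenvalues $\kappa_a\le1$, $a\ge2$. Lemma 5(ii) implies
$$\mathcal Q_a(v):=\mathcal C(v)-\kappa_a|v-\bar v|^2+1_{\{\kappa_a=1\}}k^{-1}(s\cdot v)^2\ \gtrsim\ \mathcal C(v)+|v-\bar v|^2 .$$
When $\kappa_a=1$, the last term of $\mathcal Q_a$ controls the lowest eigenvector, because $s\cdot\xi\asymp k\tau$ and $|s|^2\le k$.

Let $v$ be the $a$-th coordinate of $x$. Summing (17) against $v_{l+1}-v_l$ gives $\mathcal Q_a(v)=o(k\tau^2)$. By Lemma 5(iii) and (17), $\mathsf Av=o(w)$. So $v'=o(1)$ by Lemma 5(i).

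Thus $x_i=\xi_i\omega+o(\tau)$ and $|x_i-x_j|=(1+o(1))|\xi_i-\xi_j|$. Using also Proposition 4(a), we obtain
$$T_l=(1+o(1))\sum_{i\le l<j}\frac{\varepsilon_{ij}}{\xi_j-\xi_i},\qquad\frac\lambda2|\delta|_1=(1+o(1))E,\tag{18}$$
where $\varepsilon_{ij}$ and $E$ are evaluated at $(\xi,\lambda\delta)$.

**Step 2: bounds independent of $\Lambda'$.** This step uses only (18), and its constants depend only on $n,\theta,\Theta,I$. Let $z_\pm$ be the extreme values of $d_l/w_l^{n-1}$, and $t_\pm$ those of $T_l/w_l$.

The nearest-neighbour term in (18) gives $t_+z_-^{n+1}\gtrsim\lambda^n$. Next, $T_ld_l\lesssim\sum_{i\le l<j}\varepsilon_{ij}\lesssim\lambda^nz_-^{-n}w_l^n$, so $t_-z_+z_-^n\lesssim\lambda^n$.

By (14), $z_-\lesssim t_-\le t_+\lesssim z_+$. Splitting the sum in (14) at $m_j=\eta k$ gives $t_+\lesssim t_-/\eta+\eta^nz_+$ for $0<\eta<1$. Hence
$$z_+/z_-\lesssim t_+/t_-\lesssim\eta^{-1}+\eta^nz_+/z_- .$$
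Taking $\eta$ small gives $z_+\asymp z_-\asymp\lambda^{n/(n+2)}$. The second equation of (18) becomes $\lambda\asymp\lambda^\gamma$, so $\lambda\asymp1$.

Thus the critical point is a $\Lambda$-chain with $\Lambda$ independent of $\Lambda'$. The same estimate applies to the exact critical point $x=\xi(\lambda_0\delta)\omega$, $\lambda=\lambda_0$ at $t=0$. Fix $\Lambda'=2\Lambda$.

**Step 3: nondegeneracy.** Write $v^1$ for the $\omega$-component of $v$. By Proposition 4(c) and Step 1, the Hessian of (16) is, up to $o(\mathcal N^2)$,
$$-\Big[(n+1)\mathcal C(v^1)+|v^1|^2+4\sigma(\xi-\bar\xi)\cdot v^1+\sigma^2|\xi-\bar\xi|^2\Big]+\sum_{a\ge2}\Big[\mathcal Q_a(v^a)-\kappa_ak(\bar v^a)^2\Big].$$
The first bracket is uniformly positive definite, by Lemma 5(ii) and because $n+2>4$. Also $\kappa_a\ne0$. So the form splits into blocks, each uniformly definite for the norm $\mathcal N$. The Hessian is therefore invertible.

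**Step 4: continuation.** By Steps 1–3, the critical points under consideration form a finite covering of $[0,1]\times\mathfrak S\times\mathfrak B$. The section at $t=0$ lifts to a section at $t=1$, which is $C^1$. Let $G(\omega,\delta)$ be its critical value. Criticality in $\lambda$ gives $\delta\cdot\nabla_\delta G=0$.

The $\omega$-gradient of $G$ is $-k^{-1}(s\cdot\xi)\pi_\omega Z$, and $s\cdot\xi>0$. So $\pi_\omega Z=0$ at a critical point of $G$, and $F$ is then critical at $(x,\lambda\delta)$.

Finally put $v=\xi-\xi(\lambda\delta)$ and subtract (15) from (18). The mean value theorem gives $\mathsf Av=-\mathsf Tv+o(w)$ for suitable weights $q_{ij}$. Hence $\mathcal C(v)+|v-\bar v|^2=o(k\tau^2)$, and $v'=o(1)$ by Lemma 5(iii) and (i). Then (18) gives $\lambda=(1+o(1))\lambda_0$. Since
$$\partial_{\delta_i}G=\frac\lambda2-\frac1{2\delta_i}\sum_j\varepsilon_{ij}+o(1),$$
and the same formula holds exactly for the model, the gradient estimate follows. ∎

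## 6. Choosing the scales

We minimize a penalized version of $G$ and show that the minimizer is interior to $\mathfrak B$. Below, $C_n$ and $c_n$ are positive constants depending only on $n$. We choose $\theta$ small and $\Theta$ large depending only on $n$, then $I$ large, then $k$ large.

### Duality and a sharp inequality

Put $\alpha=n/(n+1)$, $\zeta=\sum_{j\ge1}j^{-n}$ and $\beta=2^{n+1}\zeta$. For arbitrary *forces* $f_{ij}\ge0$, $i<j$, define
$$\operatorname{fl}_l(f)=\sum_{i\le l<j}f_{ij},\qquad\Psi(\delta,f)=\frac1\alpha\sum_{i<j}\big(\sqrt{\delta_i\delta_j}\,f_{ij}\big)^\alpha-\frac12|\delta|_1 .$$
We call $\operatorname{fl}_l$ the *flux* through the gap $l$. By Young's inequality, for every increasing $\xi$,
$$\Psi(\delta,f)\le\frac1nE(\xi,\delta)+\sum d_l\operatorname{fl}_l(f)-\frac12|\delta|_1.\tag{19}$$
Equality holds for $f_{ij}=\varepsilon_{ij}/(\xi_j-\xi_i)$, and then $(\sqrt{\delta_i\delta_j}f_{ij})^\alpha=\varepsilon_{ij}$.

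Take $\xi=\xi(\delta)$ and sum by parts. For any sequence $T$ with $T_0=T_k=0$,
$$\Psi(\delta,f)\le\mathcal E(\delta)-\frac12|\delta|_1+\frac12\sum(T_i-T_{i-1})^2+\sum d_l\big(\operatorname{fl}_l(f)-T_l\big)_+,\tag{20}$$
with equality for the $f$ and $T$ of (15).

**Lemma 7.** *Let $T_0,\dots,T_k\ge0$ and $\operatorname{fl}_l(f)\le T_l$. Then*
$$\Psi(\delta,f)\le\sum_ih\Big(\delta_i,\frac{T_{i-1}+T_i}2\Big),\qquad h(\delta,T)=\frac{\zeta^{1-\alpha}}\alpha(\delta T)^\alpha-\frac\delta2 .$$
*The concave function $h(\cdot,T)$ has its unique maximum $\beta T^n/(2n)$ at $\delta=\beta T^n$.*

*Proof.* We prove a weighted inequality of the type studied by Montgomery and Vaughan [MV]. Let the $\xi_i$ be the midpoints of adjacent intervals of arbitrary lengths $\rho_i$. For $s>0$ put $\sigma_i=\sinh(\rho_is/2)$. Telescoping on both sides of $i$ gives $\sum_{j\ne i}\sigma_je^{-|\xi_i-\xi_j|s}\le e^{-\rho_is/2}$. Since $2(\delta_i\delta_j)^{n/2}\le\delta_i^n\sigma_j/\sigma_i+\delta_j^n\sigma_i/\sigma_j$,
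$$\sum_{i<j}(\delta_i\delta_j)^{n/2}e^{-(\xi_j-\xi_i)s}\le\sum_i\frac{\delta_i^n}{e^{\rho_is}-1}.$$
Integrating against $s^{n-1}ds/(n-1)!$ gives $E\le\zeta\sum(\delta_i/\rho_i)^n$. Insert this in (19), with $d_l=(\rho_l+\rho_{l+1})/2$, and minimize over each $\rho_i$. ∎

### The tension of a minimizer

Let $\mathcal T_*$ be the positive solution of
$$-\mathcal T''=\tfrac\beta2\mathcal T^{n-1},\qquad\mathcal T(0)=\mathcal T(1)=0 .$$
It is unique, by scaling of the initial value problem. Hence its multiples are the only extremals of the embedding $H_0^1(0,1)\subset L^n$. Put
$$E_*=\int\mathcal T_*'^2,\qquad T^*_l=k\tau\,\mathcal T_*\Big(\frac lk\Big),\qquad\delta_i^*=\beta\Big(k\tau\,\mathcal T_*\Big(\frac i{k+1}\Big)\Big)^n .$$
Then $\delta^*\in\mathfrak B$ and $|\delta^*|_1=(2E_*+o(1))k\tau^2$.

The forces $\zeta^{-1}(j-i)^{-n-1}\min_{i\le l<j}T_l^*$ have flux at most $T^*$. Inserting them in (20) and passing to Riemann sums gives
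$$\mathcal E(\delta^*)\ge\big(\tfrac1\alpha-\tfrac12-o(1)\big)E_*k\tau^2=\big(\tfrac1\gamma-o(1)\big)E_*k\tau^2 .$$
Therefore $G_0(\delta^*)\le(1-1/\gamma+o(1))E_*k\tau^2$.

Let $(\omega,\delta)$ minimize $G+\mathrm{Pen}$ on $\mathfrak S\times\mathfrak B$, where $\mathrm{Pen}=(|\delta|_1-|\delta^*|_1)^2/(k\tau^2)$. Comparison with $(\omega,\delta^*)$ and Proposition 6 give
$$G_0(\delta)+\mathrm{Pen}\le(1-1/\gamma+o(1))E_*k\tau^2.\tag{21}$$

Consider the equilibrium (15) for the scales $\lambda_0\delta$. It satisfies
$$|\lambda_0\delta|_1=2E,\qquad G_0(\delta)=(1-1/\gamma)E,\qquad\Psi=E/n .$$
Let $\mathcal T$ be piecewise linear with $\mathcal T(l/k)=T_l/(k\tau)$. Then $E=|\xi|^2=k\tau^2\int\mathcal T'^2$. Lemma 7 and Jensen's inequality give $\int\mathcal T'^2\le\frac\beta2\int\mathcal T^n$. By the sharp embedding, $\int\mathcal T'^2\ge E_*$.

Comparing with (21), we get $\mathrm{Pen}=o(k\tau^2)$, $\lambda_0\to1$, and $\mathcal T\to\mathcal T_*$ uniformly. The second differences of $T$ are $-d_l=O(\tau/k)$, so the derivatives also converge uniformly.

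From now on $\xi,f,T,\varepsilon$ refer to the equilibrium of $\delta$ itself. We have shown
$$T_l=(1+o(1))T_l^*,\qquad c_nw_l\le T_l\le C_nw_l.\tag{22}$$

Let $\tilde\delta\in\mathfrak B$ differ from $\delta$ at a bounded number of indices. On the segment between them $\lambda_0=1+o(1)$, so $\partial_i(G+\mathrm{Pen})=\frac12-\partial_i\mathcal E+o(1)$. Minimality and (20) give, for all forces $\tilde f$,
$$\Psi(\tilde\delta,\tilde f)\le\Psi(\delta,f)+C\sum w_l^{n-1}\big(\operatorname{fl}_l(\tilde f)-T_l\big)_++o(|\tilde\delta-\delta|_1).\tag{23}$$
One-sided derivatives give
$$\sum_j\varepsilon_{ij}\ge\frac{\delta_i}2\ \text{ if $\delta_i$ is at its upper bound},\qquad\sum_j\varepsilon_{ij}\le2\delta_i\ \text{ if $\delta_i$ is at its lower bound}.\tag{24}$$

### The upper bound is not attained

Suppose $\delta_i=\Theta(\tau M)^n$, where $M=m_i+I$.

*Far indices, $|j-i|>M$.* From $f_{l,l+1}\le T_l$ we get $d_l\ge c_n\theta^\alpha w_l^{n-1}$. Hence $|\xi_i-\xi_j|\ge c_n\theta^\alpha\tau^{n-1}|i-j|^n$. Also $\delta_j\le\Theta(2\tau|i-j|)^n$. So, for $I$ large,
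$$\sum_{|j-i|>M}\varepsilon_{ij}\le C(\theta,\Theta)\,\tau^n\sum_{r>M}(M/r)^{n^2/2}\le(\tau M)^n .$$

*Near indices, $|j-i|\le M$.* Here $\delta_j^{n/2}\le A:=(\Theta(2\tau M)^n)^{n/2}$, and the tensions are at most $\hat T:=C_n\tau M$. Define $D$ by $D^{n+1}=A^2/\hat T$.

The near points in any interval of length $D$ satisfy $\sum\delta_j^{n/2}\le3A$. Otherwise they would split into two consecutive groups, each with sum above $A$, and the flux between the groups would exceed $\hat T$.

So near points at distance greater than $D$ from $\xi_i$ contribute at most $6\zeta A^2D^{-n}=6\zeta\hat TD$ to $\sum_j\varepsilon_{ij}$. The others contribute at most $(T_{i-1}+T_i)D\le2\hat TD$.

Since $\hat TD=C_n\Theta^\alpha(\tau M)^n$, (24) gives $\Theta/2\le C_n\Theta^\alpha+1$. This is false for large $\Theta$.

### The lower bound is not attained near the ends

Suppose $\delta_i=\theta w_i^n$ along a sequence with $m_i$ bounded. After reflecting and passing to a subsequence, $i$ is fixed. By (22), $T_l-T_{l-1}\ge c_n\tau$ for $l\le i$.

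Delete point $i$ and its forces. Relabel the points $1,\dots,i-1$ as $2,\dots,i$, keeping their forces, and add a new first point. Set
$$\tilde\delta_1=\theta w_1^n,\qquad\tilde\delta_{l+1}=\max(\delta_l,\theta w_{l+1}^n)\quad(l<i).$$
Then $\tilde\delta\in\mathfrak B$, and $|\tilde\delta|_1\le|\delta|_1$ by telescoping. By (24), $\Psi$ has decreased by at most $2\theta w_i^n/\alpha$.

The flux through each new gap $l\le i$ is at most $T_{l-1}$. So we can add $c_n\tau$ to each force $\tilde f_{l,l+1}$, $l\le i$, and keep all fluxes at most $T$. This increases $\Psi$ by at least
$$\sum_{l\le i}(\theta w_l^n)^\alpha\,T_l^{\alpha-1}c_n\tau\ \ge\ c_n'\theta^\alpha w_i^n .$$
For small $\theta$ this contradicts (23), whose error term is $o(\tau^n)$.

### The lower bound is not attained in the bulk

Suppose $\delta_i=\theta w_i^n$ along a sequence with $m_i\to\infty$. Shift $i$ to $0$, and divide $\delta,d,f$ by $T_i^n,T_i^{n-1},T_i$ respectively.

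By (7) and (22), a subsequence converges to a chain indexed by $\mathbb Z$. Its scales and gaps are bounded above and below, and all its fluxes equal $1$. The constraints become a single interval of scales, which contains $\beta$. Also $\delta_0\le C_n\theta$ and $\sum_j\varepsilon_{0j}\le2\delta_0$.

For changes of finitely many entries that respect the constraints, (23) becomes
$$\Delta\Psi\le C\sum_l\big(\operatorname{fl}_l(\tilde f)-1\big)_+.\tag{25}$$
By truncation and $n>2$, we may also change the forces of all pairs $a<b$ for which $[a,b]$ meets a fixed finite interval, provided $\tilde f_{ab}\lesssim(b-a)^{-n-1}$.

The *uniform chain* has scales $\beta$, gaps $\beta/2$, forces $f^*_{ab}=\zeta^{-1}(b-a)^{-n-1}$ and flux $1$. Its value of $\Psi$ per point is $h_*=\beta/(2n)$.

**The limit chain is asymptotically uniform.** Let $\mathcal J$ be a finite interval. Delete the forces of all pairs with $[a,b]\cap\mathcal J\ne\emptyset$, and put the uniform chain on $\mathcal J$. The fluxes stay at most $1$. Pairs crossing an end of $\mathcal J$ contribute $O(\sum r^{1-n})=O(1)$.

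By (25) and Lemma 7, $\sum_{j\in\mathcal J}(h_*-h(\delta_j,1))$ is bounded independently of $\mathcal J$. Thus $\delta_j\to\beta$ as $j\to\infty$.

Any limit of translates to $+\infty$ therefore has the same scales and fluxes as the uniform chain. Subtracting the flux equations and applying Lemma 5(i) on $\mathbb Z$ shows that it has the same gaps. Hence $f_{a,a+r}\to f^*_{a,a+r}$ as $a\to\infty$, for each $r$.

**Moving the small point.** Insert a point of scale $\beta$ between $L$ and $L+1$. Give every pair that contains or straddles it the uniform force for its new index distance.

Performed on the uniform chain, this operation reproduces the uniform chain and increases $\Psi$ by $h_*$. By dominated convergence, on our chain it increases $\Psi$ by $h_*+o(1)$ as $L\to\infty$. The total excess flux is at most
$$\sum_{a\le L<b}(b-a)|f_{ab}-f^*_{ab}|=o(1).$$

Now delete point $0$ and its forces. This increases no flux and costs at most $2\delta_0/\alpha+o(1)$. Labels outside $[0,L]$ are unchanged, so (25) applies. It gives $h_*\le C_n\theta$, which is false for small $\theta$.

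### End of the proof of Theorem 1

For all large $k$, the minimizer $\delta$ is interior to $\mathfrak B$. So $(\omega,\delta)$ is a critical point of $G+\mathrm{Pen}$. Since $\delta\cdot\nabla_\delta G=0$ and $\mathrm{Pen}$ depends only on $|\delta|_1$, the gradient of $\mathrm{Pen}$ vanishes there. Hence $(\omega,\delta)$ is critical for $G$.

Propositions 6, 4 and 3 give a positive solution $u_k=(1+o(1))\sum_{i\le k}U_i$ with $|x_i|\lesssim\tau=k^{-(N-2)/(N-4)}$. By (8) and (10), its volume is $(1+o(1))k\int_\Omega U^{2N/n}$. ∎
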